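\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\tX}{\tilde{X}^{\eta}}
\newcommand{\tmu}{\tilde{\mu}_{\eta}}
\newcommand{\tP}{\tilde{\mathcal{P}}_{\eta}}
\newcommand{\Law}{\mathcal{L}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A contracting norm for the limiting diffusion of G/Ph/n+GI queues]
{A contracting norm for the limiting diffusion of G/Ph/n+GI queues
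and the approximation of its invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin, Pang, Xu and Xu proved that the Euler--Maruyama scheme with step size
$\eta$ for the limiting diffusion of $G/Ph/n+GI$ queues is exponentially
ergodic, and that its invariant measure is within $O(\eta^{(1-\varsigma)/2})$
of that of the diffusion in Wasserstein-1 distance. We give an elementary proof
of this theorem, with $\varsigma=0$. A linear change of variables turns the
increments of the Euler map into stochastic matrices. This yields a norm in
which the map is a strict contraction, for every phase-type distribution and
every positive abandonment rate. The theorem then follows from Banach's fixed
point theorem and a one-step error estimate.

A short additional argument improves the error to the optimal order $O(\eta)$.
\end{abstract}

\maketitle
\tableofcontents

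\section{Introduction}

In the Halfin--Whitt regime, many-server queues with phase-type service times
and abandonment are approximated by a multidimensional diffusion with a
piecewise linear drift \cite{DHT}. This diffusion has a unique invariant measure
\cite{DG}, which describes the steady state of large $GI/Ph/n+M$ queues
\cite{DDG}. No formula for the measure is known in general, so it has to be
computed. Jin, Pang, Xu and Xu \cite{JPXX} proposed the Euler--Maruyama (EM)
scheme for this purpose and bounded its error.

Their analysis faces two obstacles. The drift is not differentiable, and in
general it is not dissipative with respect to any inner product. In this paper
we show that it is nevertheless strictly dissipative with respect to a suitable
\emph{norm}. Constructing the norm takes about a page of linear algebra, and
once it is available the error bound needs only the Lipschitz continuity of
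the drift.

\subsection{Summary of results and contributions}

We work in the setting of \cite{JPXX}. The diffusion solves
\begin{equation}\label{e:SDE}
\mathrm{d}X_t=g(X_t)\dif t+\sigma\dif B_t,\qquad
g(x)=-\beta p-Rx+(R-\alpha I)p\,(\e'x)^+,
\end{equation}
where $B$ is a standard Brownian motion in $\R^d$, $\alpha>0$, $\beta\in\R$,
$\e=(1,\dots,1)'$, and $p$ is a probability vector. The service time enters
through
\[
R=(I-P')\diag(v),\qquad \gamma=R^{-1}p .
\]
Here $v_1,\dots,v_d>0$ are the rates of the phases, and the routing matrix $P$
is substochastic with zero diagonal and $I-P$ invertible. The mean service time
is $\e'\gamma=1$. With $H(q)=\diag(q)-qq'$, with $P_{k\cdot}$ the $k$-th row of
$P$ written as a column, and with a constant $c_a^2>0$, the covariance is
\begin{equation}\label{e:cov}
\begin{split}
\sigma\sigma'={}&c_a^2\diag(p)+H(p)+\sum_{k=1}^d\gamma_kv_kH(P_{k\cdot})\\
&+(I-P')\diag(v)\diag(\gamma)(I-P).
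\end{split}
\end{equation}
As in \cite{JPXX}, it is assumed positive definite. We write $\mu$ for the
invariant probability measure of \eqref{e:SDE}; its existence and uniqueness
are reproved below.

The EM scheme with step size $\eta$ is the Markov chain
\begin{equation}\label{e:EM}
\tX_{k+1}=\tX_k+\eta g(\tX_k)+\sqrt{\eta}\,\sigma\xi_{k+1},\qquad k\ge0,
\end{equation}
where the $\xi_k$ are independent standard Gaussian vectors, independent of
$\tX_0$. Throughout, we fix any $\eta_0\in(0,1)$ such that
\begin{equation}\label{e:eta0}
\eta_0\max\{\alpha,v_1,\dots,v_d\}<1 .
\end{equation}

The following theorem contains the main theorem of \cite{JPXX} (Theorem~1.2 in
the arXiv version), together with the ergodicity estimates in Proposition~2.1
there.

\begin{theorem}\label{thm:main}
There are constants $C,c>0$, depending only on the model and on $\eta_0$, with
the following properties. For every $\eta\in(0,\eta_0]$, the chain \eqref{e:EM}
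has a unique invariant probability measure $\tmu$ and is exponentially ergodic:
if $\tX_0$ has a law $\nu$ with finite first moment, then for all $k\ge0$,
\begin{align}
d_W(\Law(\tX_k),\tmu)&\le C\,(1+\nu(|\cdot|))\,e^{-ck\eta},\label{e:ergW}\\
\|\Law(\tX_k)-\tmu\|_{\rm TV}&\le
C\eta^{-1/2}(1+\nu(|\cdot|))\,e^{-ck\eta}.\label{e:ergTV}
\end{align}
Moreover:

{\rm(i)} $d_W(\mu,\tmu)\le C\eta^{1/2}$. In particular,
$d_W(\mu,\tmu)\le C\eta^{(1-\varsigma)/2}$ for every $\varsigma\in(0,1)$.

{\rm(ii)} Fix $\varsigma\in(0,1)$ and $\nu$ as above. For all small $\delta>0$,
the scheme with $\eta=\delta^{2/(1-\varsigma)}$ satisfies
$d_W(\Law(\tX_N),\mu)\le\delta$ after
$N=O(\delta^{2/(\varsigma-1)}|\log\delta|)$ steps.
\end{theorem}

The proof is self-contained apart from textbook facts. It uses no Stein's
equation, elliptic regularity, Foster--Lyapunov criterion or It\^o's formula,
and it does not assume the ergodicity of the diffusion. The same method gives
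the exact order of the error.

\begin{theorem}\label{thm:sharp}
There is a constant $C$ such that $d_W(\mu,\tmu)\le C\eta$ for all
$\eta\in(0,\eta_0]$. Consequently, accuracy $\delta$ is reached in
$O(\delta^{-1}|\log\delta|)$ steps.
\end{theorem}

\begin{remark}
Take $d=1$ and $\alpha=v_1=1$, so that $g(x)=-\beta-x$. Then
$\mu=\mathcal N(-\beta,\sigma^2/2)$, and
$\tmu=\mathcal N(-\beta,\sigma^2/(2-\eta))$ for $\eta<2$. Hence
$d_W(\mu,\tmu)$ is of exact order $\eta$, and Theorem~\ref{thm:sharp} cannot be
improved. For $\eta\ge2$ this chain has no invariant probability measure, so
some restriction on the step size is necessary. In \cite{JPXX} it appears in
the proofs, where $\eta$ is taken sufficiently small.
\end{remark}

\subsection{Related works}

Three lines of work bear on our argument.

\smallskip
{\it (a) Stability of the limiting diffusion.}
Dieker and Gao \cite{DG} showed that a quadratic Lyapunov function need not
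exist when $\alpha>0$. They proved exponential ergodicity with a non-quadratic
one, obtained from a criterion for common quadratic Lyapunov functions and an
identity for Chebyshev polynomials. Their function controls a single
trajectory, whereas our norm controls the distance between two. If
$Rp\ge\alpha p$, or if $R$ is diagonal, the two linear parts of $g$ do share a
quadratic Lyapunov function; see Arapostathis, Pang and Sandri\'c
\cite[Theorem 3.5]{APS}.

\smallskip
{\it (b) Error bounds for the EM scheme.}
The proof in \cite{JPXX} transfers the Lyapunov function of \cite{DG} to the
scheme and verifies irreducibility and a small set condition. It then applies
Stein's method, using Gurvich's H\"older estimates \cite{Gur} for the Hessian of
the solution to Stein's equation. These estimates cause the loss $\varsigma$.
The same paper proves central limit theorems and moderate deviation principles,
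which we do not revisit.

The work closest to ours in method is that of Jin, Pang, Wang and Xu
\cite{JPWX}. They deduce contraction in a quadratic norm from \cite{APS}, and
obtain order $1/2$ for a scheme with decreasing steps in the Brownian case. For
\eqref{e:SDE} their hypothesis is that $Rp\ge\alpha p$ or $R$ is diagonal, which
excludes, for instance, Erlang service times with two or more phases. Our norm
needs no such hypothesis.

The passage from a contraction to an invariant measure is classical \cite{DF}.
So is the triangle inequality that turns a local error into a bound on the bias;
see \cite[Remark 6.3]{MST} and \cite[Lemma 1]{DE}. The proof of
Theorem~\ref{thm:sharp} uses the standard splitting of the local error into its
conditional mean and a martingale difference \cite{MT}, with convexity in place
of smoothness of the drift.

\smallskip
{\it (c) Stochastic matrices and contraction.}
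Contraction of the oscillation of a vector by stochastic matrices goes back to
Markov, Doeblin and Dobrushin; see \cite{Sen,DSBV}. Building a norm from
products of matrices is an idea of Rota and Strang \cite{RS}. Cumulative arrival
and service counts are standard variables in many-server fluid models
\cite{KR}. What we add is the observation that, in such variables, the drift in
\eqref{e:SDE} is an averaging dynamics to which these tools apply. To our
knowledge, the resulting Proposition~\ref{p:norm} is new.

\subsection{Organization of the paper}
Section~\ref{s:main} states the contraction property and derives
Theorem~\ref{thm:main} from it. Section~\ref{s:sharp} proves
Theorem~\ref{thm:sharp} and is not needed for Theorem~\ref{thm:main}. The norm
is constructed in Appendix~\ref{app:norm}.

\subsection{Notations}
A prime denotes transposition, $|\cdot|$ is the Euclidean norm, and
inequalities between vectors or matrices are entrywise. We write $\Law(Y)$ for
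the law of $Y$, $\nu(f)=\int f\dif\nu$, and
$\|\nu_1-\nu_2\|_{\rm TV}=\sup_{|f|\le1}|\nu_1(f)-\nu_2(f)|$. The Wasserstein-1
distance is
\[
d_W(\nu_1,\nu_2)=\sup_{f\ \text{1-Lipschitz}}|\nu_1(f)-\nu_2(f)|
=\inf\E|Y_1-Y_2|,
\]
the infimum being over all couplings $(Y_1,Y_2)$ of $\nu_1$ and $\nu_2$. The
solution of \eqref{e:SDE} started at $x$ is $X^x_t$, its semigroup is $P_t$, and
the kernel of \eqref{e:EM} is $\tP$. The action of a kernel $Q$ on measures is
written $Q^*$. The constant $C$ may change between lines, but depends only on
the model and on $\eta_0$.

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

The proof rests on the following deterministic statement, which is proved in
Appendix~\ref{app:norm}.

\begin{proposition}\label{p:norm}
There are a norm $\|\cdot\|$ on $\R^d$ and a constant $c\in(0,1/\eta_0)$ such
that, for all $x,y\in\R^d$ and $\eta\in(0,\eta_0]$,
\begin{equation}\label{e:contr}
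\|x-y+\eta(g(x)-g(y))\|\le(1-c\eta)\|x-y\|.
\end{equation}
\end{proposition}

\subsection{Contracting random maps}
For $q=1,2$, let $W_q(\nu_1,\nu_2)=\inf(\E\|Y_1-Y_2\|^q)^{1/q}$, the infimum
being over couplings. The probability measures with finite $q$-th moment form a
complete metric space under $W_q$ \cite[Theorem 6.18]{Vil}. Since all norms on
$\R^d$ are equivalent, $C^{-1}d_W\le W_1\le Cd_W$.

\begin{lemma}\label{l:fix}
Let $\Phi$ be a random map of $\R^d$ such that $\E|\Phi(0)|^2<\infty$ and
$\|\Phi(x)-\Phi(y)\|\le\rho\|x-y\|$ for all $x,y$, with a constant $\rho<1$.
Then the kernel $Q(x,\cdot)=\Law(\Phi(x))$ satisfies
\[
W_q(Q^*\nu_1,Q^*\nu_2)\le\rho\,W_q(\nu_1,\nu_2),\qquad q=1,2.
\]
It has exactly one invariant probability measure, and this measure has a finite
second moment.
\end{lemma}

\begin{proof}
For the inequality, apply $\Phi$ to both components of a coupling independent
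of $\Phi$. As $\|\Phi(x)\|\le\|\Phi(0)\|+\|x\|$, the map $Q^*$ preserves
finiteness of second moments. Banach's theorem for $W_2$ gives a fixed point
$\pi$, and shows that $Q^kf(x)\to\pi(f)$ for every $x$ and every bounded
Lipschitz $f$. If $\hat\pi$ is any invariant probability measure, then
$\hat\pi(f)=\hat\pi(Q^kf)\to\pi(f)$ by dominated convergence, so $\hat\pi=\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
{\it Step 1: the invariant measures.}
By \eqref{e:contr}, Lemma~\ref{l:fix} applies to
$\Phi(x)=x+\eta g(x)+\sqrt\eta\,\sigma\xi_1$ with $\rho=1-c\eta$. This gives the
existence and uniqueness of $\tmu$.

For the diffusion, drive $X^x$ and $X^y$ by the same Brownian motion. Then
$D_t=X^x_t-X^y_t$ is continuously differentiable, with derivative
$g(X^x_t)-g(X^y_t)$. By \eqref{e:contr},
\[
\|D_{t+s}\|\le(1-cs)\|D_t\|+o(s)\qquad\text{as }s\downarrow0,
\]
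and therefore $\|D_t\|\le e^{-ct}\|x-y\|$. Also $\E|X^0_1|^2<\infty$, since $g$
is Lipschitz. So Lemma~\ref{l:fix} applies to $\Phi(x)=X^x_1$: the kernel $P_1$
has a unique invariant probability measure $\mu$, and $\mu(|\cdot|^2)<\infty$.
Each $P_t^*\mu$ is invariant for $P_1$ as well, and hence equals $\mu$.

\smallskip
{\it Step 2: proof of} (i).
Let $X_0$ have law $\mu$, and take $\tX_0=X_0$ and $\sqrt\eta\,\xi_1=B_\eta$.
Then $X_\eta$ has law $\mu$, $\tX_1$ has law $\tP^*\mu$, and
\[
\Delta_0:=X_\eta-\tX_1=\int_0^\eta[g(X_s)-g(X_0)]\dif s .
\]
By stationarity,
$\E|X_s-X_0|^2\le2s^2\mu(|g|^2)+2s\operatorname{tr}(\sigma\sigma')\le Cs$ for
$s\le1$. Since $g$ is Lipschitz,
\begin{equation}\label{e:local}
\E|\Delta_0|^2\le C\eta^3 .
\end{equation}
It follows that
\[
W_1(\mu,\tmu)\le W_1(\mu,\tP^*\mu)+W_1(\tP^*\mu,\tP^*\tmu)
\le C\eta^{3/2}+(1-c\eta)W_1(\mu,\tmu).
\]
The left side is finite by Step 1, so $W_1(\mu,\tmu)\le Cc^{-1}\eta^{1/2}$.

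\smallskip
{\it Step 3: exponential ergodicity.}
By Step 2,
$W_1(\nu,\tmu)\le W_1(\nu,\mu)+C\le C(1+\nu(|\cdot|))$. Applying the contraction
$k$ times gives \eqref{e:ergW}.

Next let $f$ be measurable with $|f|\le1$, and put
$\psi(a)=\E f(a+\sqrt\eta\,\sigma\xi_1)$. Differentiating the Gaussian density
gives
\[
\nabla\psi(a)=\eta^{-1/2}\,
\E\big[f(a+\sqrt\eta\,\sigma\xi_1)\,(\sigma')^{-1}\xi_1\big].
\]
Thus $\tP f(x)=\psi(x+\eta g(x))$ has Lipschitz constant at most
$C\eta^{-1/2}$, and for $k\ge1$,
\[
|\E f(\tX_k)-\tmu(f)|=|\E\,\tP f(\tX_{k-1})-\tmu(\tP f)|
\le C\eta^{-1/2}d_W(\Law(\tX_{k-1}),\tmu).
\]
Together with \eqref{e:ergW} this proves \eqref{e:ergTV}, the case $k=0$ being
trivial.

\smallskip
{\it Step 4: proof of} (ii).
Put $C_\nu=C(1+\nu(|\cdot|))$ and $\eta=\delta^{2/(1-\varsigma)}$, with $\delta$
so small that $\eta\le\eta_0$. By \eqref{e:ergW} and (i),
\[
d_W(\Law(\tX_N),\mu)\le C_\nu e^{-cN\eta}+C\delta^{1/(1-\varsigma)} .
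\]
The second term is at most $\delta/2$ for small $\delta$. So is the first, for
\[
N=\big\lceil(c\eta)^{-1}\log(2C_\nu/\delta)\big\rceil
=O(\delta^{2/(\varsigma-1)}|\log\delta|).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{s:sharp}

Step 2 above ignores cancellation between the local errors. To exploit it, we
first show that their conditional means are small.

\begin{lemma}\label{l:mean}
For all $s\ge0$, we have $\mu(|P_sg-g|)\le Cs$.
\end{lemma}

\begin{proof}
Up to sign, each coordinate of $g$ is a convex Lipschitz function $\phi$. By
Jensen's inequality,
\[
P_s\phi(x)-\phi(x)\ge\phi(\E X^x_s)-\phi(x)
\ge-C\int_0^s\E|g(X^x_t)|\dif t .
\]
So the negative part of $P_s\phi-\phi$ has $\mu$-integral at most
$Cs\,\mu(|g|)$. The positive part has the same integral, because
$\mu(P_s\phi-\phi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $X_0=\tX_0$ have law $\mu$, put $t_k=k\eta$, and take
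$\sqrt\eta\,\xi_{k+1}=B_{t_{k+1}}-B_{t_k}$. With $(\mathcal F_t)$ the filtration
generated by $X_0$ and $B$, define
\[
\Delta_k=\int_{t_k}^{t_{k+1}}[g(X_s)-g(X_{t_k})]\dif s,\qquad
m_k=\E[\Delta_k\mid\mathcal F_{t_k}]=\int_0^\eta(P_sg-g)(X_{t_k})\dif s .
\]
By stationarity, \eqref{e:local} and Lemma~\ref{l:mean}, we have
$\E|\Delta_k-m_k|^2\le C\eta^3$ and $\E|m_k|\le C\eta^2$.

Set $Z_0=0$ and $Z_{k+1}=(1-\eta)Z_k+\Delta_k-m_k$. The two summands $(1-\eta)Z_k$
and $\Delta_k-m_k$ are orthogonal in $L^2$, so
$\E|Z_{k+1}|^2\le(1-\eta)\E|Z_k|^2+C\eta^3$. Hence $\E|Z_k|\le C\eta$ for all
$k$. The corrected process $Y_k=X_{t_k}-Z_k$ satisfies
\[
Y_{k+1}=Y_k+\eta g(Y_k)+\sqrt\eta\,\sigma\xi_{k+1}+U_k,
\]
where $U_k=\eta[g(X_{t_k})-g(Y_k)]+\eta Z_k+m_k$, so that $\E|U_k|\le C\eta^2$.
By \eqref{e:contr},
\[
\E\|Y_{k+1}-\tX_{k+1}\|\le(1-c\eta)\,\E\|Y_k-\tX_k\|+C\eta^2 .
\]
Since $Y_0=\tX_0$, we obtain $\E\|Y_k-\tX_k\|\le C\eta$, and then
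\[
d_W(\mu,\Law(\tX_k))\le\E|X_{t_k}-\tX_k|\le C\eta\qquad\text{for all }k.
\]
Letting $k\to\infty$ and using \eqref{e:ergW} gives $d_W(\mu,\tmu)\le C\eta$.
The number of steps follows as in Step 4, with $\eta$ a small multiple of
$\delta$.
\end{proof}

\appendix
\section{Construction of the contracting norm}\label{app:norm}

We first note that nondegeneracy of the noise forces every phase to be visited.

\begin{lemma}\label{l:reach}
We have $\gamma>0$ and $(I+P')^{d-1}p>0$.
\end{lemma}

\begin{proof}
As $P$ is substochastic and $I-P$ is invertible, the Perron--Frobenius theorem
shows that $P$ has spectral radius less than one. Thus
$\diag(v)\gamma=\sum_{k\ge0}(P')^kp\ge0$. The equation $R\gamma=p$ reads
$v_i\gamma_i=p_i+\sum_k\gamma_kv_kP_{ki}$. If $\gamma_i=0$, then $p_i=0$ and
$\gamma_kP_{ki}=0$ for all $k$. The $(i,i)$ entry of every term in \eqref{e:cov}
then vanishes, which is impossible. So $\gamma>0$. By the series above, each
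phase is reached from the support of $p$ along positive entries of $P$, and a
shortest such path has at most $d-1$ steps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:norm}]
The function $t\mapsto t^+$ is nondecreasing and $1$-Lipschitz. So for any
$x,y$ there is $\theta\in[0,1]$ with
\[
g(x)-g(y)=G_\theta(x-y),\qquad G_\theta=-R+\theta(R-\alpha I)p\,\e' .
\]
We look for a norm in which all the matrices $T_\theta=I+\eta_0G_\theta$ are
strict contractions.

\smallskip
{\it Step 1: change of variables.}
Let $\Gamma=\diag(\gamma)$ and $r=\Gamma R'\e$. Then $r$ is a probability
vector, because $R'\e=\diag(v)(I-P)\e\ge0$ and $r'\e=\e'R\gamma=1$. Write
vectors of $\R^{1+d}$ as $w=(w_0,u)$, let $\one=(1,\e)$, and define
\[
\Lambda w=w_0p-R\Gamma u=R\Gamma(w_0\e-u).
\]
Since $R\Gamma$ is invertible, $\Lambda$ maps $\R^{1+d}$ onto $\R^d$ with kernel
$\R\one$. Put
\[
K=\begin{pmatrix}\alpha&0\\0&\Gamma^{-1}R\Gamma\end{pmatrix},\qquad
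\pi_\theta=(1-\theta,\theta r),\qquad
M_\theta=I-\eta_0K(I-\one\pi_\theta').
\]
We claim that
\begin{equation}\label{e:lift}
T_\theta\Lambda=\Lambda M_\theta .
\end{equation}
Indeed, let $z=\Lambda w$, $q=\theta\,\e'z$ and $m=\pi_\theta'w$. From
$\e'z=w_0-r'u$ we get $m=w_0-q$, and so $R\Gamma(m\e-u)=z-qp$. Therefore
\[
\Lambda K(w-m\one)=\alpha(w_0-m)p+R\,R\Gamma(m\e-u)
=\alpha qp+R(z-qp)=-G_\theta z,
\]
which is \eqref{e:lift}.

\smallskip
{\it Step 2: the matrices $M_\theta$ are stochastic and mix in $d$ steps.}
We have $M_\theta\one=\one$ and $M_\theta=S+b\pi_\theta'$, where
\[
S=\begin{pmatrix}1-\eta_0\alpha&0\\0&\Gamma^{-1}(I-\eta_0R)\Gamma\end{pmatrix},
\qquad b=\eta_0K\one=\eta_0(\alpha,\Gamma^{-1}p).
\]
By \eqref{e:eta0}, $0<\eta_0\alpha<1$, and for some $\kappa>0$,
\[
I-\eta_0R=(I-\eta_0\diag(v))+\eta_0P'\diag(v)\ge\kappa(I+P').
\]
Hence $S\ge0$ and $b\ge0$, so $M_\theta$ is stochastic. Moreover,
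Lemma~\ref{l:reach} gives $S^{d-1}b\ge\varepsilon\one$ for some
$\varepsilon\in(0,1)$. For any $\theta_1,\dots,\theta_d\in[0,1]$ it follows that
\[
M:=M_{\theta_d}\cdots M_{\theta_1}\ge S^{d-1}b\,\pi_{\theta_1}'
\ge\varepsilon\one\pi_{\theta_1}' .
\]
Let $\osc(w)=\max_iw_i-\min_iw_i$. A stochastic matrix does not increase
$\osc$. The matrix $M-\varepsilon\one\pi_{\theta_1}'$ is nonnegative with row
sums $1-\varepsilon$, and $\varepsilon\one\pi_{\theta_1}'w$ is a constant
vector. Thus
\begin{equation}\label{e:osc}
\osc(M_\theta w)\le\osc(w),\qquad \osc(Mw)\le(1-\varepsilon)\osc(w).
\end{equation}

\smallskip
{\it Step 3: the norm.}
Both $\osc$ and $\Lambda$ vanish exactly on $\R\one$, so the formula
$[\Lambda w]_0=\osc(w)$ defines a norm $[\,\cdot\,]_0$ on $\R^d$. For $k\ge1$
define the seminorms
\[
[z]_k=\sup_{\theta_1,\dots,\theta_k\in[0,1]}
[T_{\theta_k}\cdots T_{\theta_1}z]_0,
\qquad\text{and put}\qquad \|z\|=\sum_{k=0}^{d-1}[z]_k .
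\]
By \eqref{e:lift} and \eqref{e:osc}, $[z]_k\le[z]_0$ and
$[z]_d\le(1-\varepsilon)[z]_0$. In particular, $\|\cdot\|$ is a norm and
$\|z\|\le d\,[z]_0$. Since $[T_\theta z]_k\le[z]_{k+1}$,
\[
\|T_\theta z\|\le\|z\|-[z]_0+[z]_d\le\|z\|-\varepsilon[z]_0
\le(1-\varepsilon/d)\|z\| .
\]
Finally, for $\eta\le\eta_0$ the matrix $I+\eta G_\theta$ is the convex
combination $(1-\eta/\eta_0)I+(\eta/\eta_0)T_\theta$. This gives
\eqref{e:contr} with $c=\varepsilon/(d\eta_0)$.
\end{proof}

\begin{remark}
The change of variables has a queueing interpretation. Think of $w_0$ as the
cumulative arrivals net of abandonments, and of $v_i\gamma_iu_i$ as the
cumulative completions of phase $i$, each taken as a difference between two
copies of the system. Then $z=\Lambda w$ is flow balance, $q$ is the difference
of the queue lengths, and $m=w_0-q$ counts entries into service. Step 2 says
that each of these normalized counts relaxes towards an average of the counts.
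\end{remark}

\end{document}
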